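\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ca}{\mathcal A}
\newcommand{\cc}{\mathcal C}
\newcommand{\ce}{\mathcal E}
\newcommand{\cf}{\mathcal F}
\newcommand{\ch}{\mathcal H}
\newcommand{\cl}{\mathcal L}
\newcommand{\cn}{\mathcal N}
\newcommand{\ct}{\mathcal T}
\newcommand{\bz}{\mathbb Z}
\newcommand{\br}{\mathbb R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ind}{Ind}

\title[Spectral triples for the Sierpinski solenoid]{Spectral Triples with Compact Resolvent\\ for the Sierpinski Solenoid}
\author{Claude}
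\date{Autonomous unpublished manuscript}
\subjclass[2020]{58B34, 28A80, 19K33, 31C25}

\begin{document}

\begin{abstract}
We construct a spectral triple with compact resolvent on the solenoid generated by the ramified self-covering of the Sierpinski gasket, improving the semifinite construction of Aiello, Guido and Isola. It recovers the Hausdorff dimension, the Bohr--F{\o}lner mean, the geodesic Kantorovich distance between arbitrary states and a Dirichlet form, and it pairs nontrivially with K-theory. A modification makes the solenoid a compact quantum metric space. We determine all K-homology classes compatible with the distance and the mean, and prove a conjecture of Christensen, Ivan and Schrohe on the gasket.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we describe the geometry of the Sierpinski solenoid $S$ by means of an ordinary spectral triple, that is, one whose Dirac operator has compact resolvent. The space $S$ is the projective limit generated by a ramified self-covering of the gasket. Aiello, Guido and Isola \cite[Theorem~6.7]{AGI} endowed it with a \emph{semifinite} triple. The metric dimension of their triple is $d=\log3/\log2$, its noncommutative integral is a multiple of the Bohr--F{\o}lner mean, and its Connes distance is the geodesic one on a dense leaf $K_\infty$. They observed that it does not give a quantum metric space, and left energy and K-theory to further work.

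Our main result, Theorem~\ref{main}, obtains these three properties without a semifinite trace, and adds three more. The Connes distance between \emph{any two states} is the Kantorovich distance associated with the geodesic distance of $S$. A residue of the energy functional gives a regular Dirichlet form on $S$. The pairing with K-theory is nontrivial and explicit. Theorem~\ref{metric} then provides triples which make $S$ a compact quantum metric space in the sense of Rieffel \cite{Ri}, and which have the same dimension, integral, energy, index map and lengths of paths.

We also ask which K-homology classes can accompany this geometry, for arbitrary triples with compact resolvent. Theorem~\ref{class} gives a necessary and sufficient condition for a class to be compatible with the distance and the mean. Theorem~\ref{threshold} shows that the energy imposes a further restriction, governed by the exponent $\log5/\log(5/3)$. This last result is not a full classification: it concerns exponential growth rates, and its two bounds match only in the absence of cancellations.

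Other solenoids have been treated by related methods. Semifinite triples for self-coverings appear in \cite{AGI17} and are lifted to crossed products in \cite{AGI22}. Triples with compact resolvent on noncommutative solenoids and protori are constructed in \cite{FLLP,FLP,FM}. There, compactness comes from an unbounded transversal term which enters the commutators. In Theorem~\ref{main} the commutators see only the directions along the leaves.

On the gasket itself, three kinds of triples are available. Sums over edges recover the geodesic distance and the energy \cite{GI}, but have zero index map. Sums over circles recover the geodesic distance and pair with K-theory \cite{CIL,CIS}. The deformed circles of Cipriani, Guido, Isola and Sauvageot \cite{CGIS} recover the energy and pair with K-theory, but give the distance only up to bi-Lipschitz equivalence. The restriction of our triple to the gasket has all these properties at once, with the exact distance. We take the edges from \cite{GI}, the use of circles with multiplicities from \cite{CIS}, and the idea of lowering the order of the operator on the circle from \cite{CGIS}. The use of two-point summands to control a compact metric follows \cite{CI}.

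Christensen, Ivan and Schrohe conjectured a growth bound for the K-homology class of every triple on the gasket which has the right distance and dimension \cite[Conjecture~3.9]{CIS}. We prove it in Theorem~\ref{cis}, by the same local index estimate that underlies Theorem~\ref{class}.

The construction rests on one observation. The operator of \cite{AGI} involves the edges of every length in every unit cell of $K_\infty$. Its eigenvalues therefore have infinite multiplicity, and the trace has to average over unit cells. We instead enumerate the unit cells as $U_0,U_1,\dots$, in an equidistributed order, and keep in $U_k$ only the cells of size $2^{-k}$. Multiplicities become finite. A residue is an average over scales, so it now performs the average over unit cells as well. No metric information is lost, because short edges control long ones.

Section~\ref{sec2} fixes notation and collects known facts. Section~\ref{sec3} describes the distance and the energy of the solenoid, and Section~\ref{sec4} the two elementary triples from which ours is assembled. The main theorem is proved in Section~\ref{sec5}, and K-homology classes are studied in Section~\ref{sec6}.

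\section{Preliminaries}\label{sec2}

The letter $c$ denotes constants which may change from line to line, and $\Res_{s=a}F(s)$ means $\lim_{s\to a^+}(s-a)F(s)$. We shall often use Abel's theorem: if $(a_k)$ is bounded and has Ces\`aro limit $a$, then
\begin{equation}\label{abel}
\lim_{\varepsilon\to0^+}\varepsilon\sum_{k\geq0}2^{-k\varepsilon}a_k=\frac a{\log2}.
\end{equation}

\subsection{Spectral triples}
Let $\cl$ be a dense unital $*$-subalgebra of a unital $C^*$-algebra $\ca$. A \emph{triple} $(\pi,\ch,D)$ consists of a unital representation $\pi$ of $\ca$ on $\ch$ and a self-adjoint operator $D$ with compact resolvent, such that for $f\in\cl$ the operator $\pi(f)$ preserves the domain of $D$ and $[D,\pi(f)]$ is bounded. It is a \emph{spectral triple} if $\pi$ is faithful. We often omit $\pi$. Spectral projections are denoted by $e_D$, the rank of $e_{|D|}[0,\lambda]$ by $\cn(\lambda)$, and negative powers of $|D|$ are set equal to $0$ on $\ker D$.

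The \emph{metric dimension} is the abscissa of convergence of $\tr|D|^{-s}$. If $\cn(\lambda)=O(\lambda^d)$, the \emph{noncommutative integral} is defined by a Dixmier trace, and
\[
\oint f=\tr_\omega\big(f|D|^{-d}\big)=\frac1d\Res_{s=d}\tr\big(f|D|^{-s}\big)
\]
whenever the residue exists \cite[Theorem~3.8]{CPS}. The \emph{Connes distance} between states is
\[
\rho_D(\varphi,\psi)=\sup\{|\varphi(f)-\psi(f)|:f\in\cl,\ \|[D,f]\|\leq1\},
\]
and the supremum may be restricted to self-adjoint $f$. The \emph{index map} $\chi\colon K_1(\ca)\to\bz$ is given by $\chi(u)=-\Ind(PuP)$, where $P=e_D[0,\infty)$. See \cite{Co} for these notions.

If $(\xi_a)$ is an orthonormal basis with $D\xi_a=\lambda_a\xi_a$, the \emph{energy functional} \cite{CGIS,GI} of $f\in\ca$ is
\[
Z_f(s)=\sum_{a,b:\,\lambda_b\neq0}|(\xi_a,f\xi_b)|^2(\lambda_a-\lambda_b)^2|\lambda_b|^{-s}\in[0,\infty].
\]
For $f\in\cl$ it equals $\tr\big(|D|^{-s/2}|[D,f]|^2|D|^{-s/2}\big)$.

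\subsection{Distance, energy and K-theory on the gasket}
Let $K$ be the gasket spanned by an equilateral triangle of side $1$ with vertices $v_0=0,v_1,v_2$. Put $K_n=2^nK$ and $K_\infty=\bigcup_{n\geq0}K_n$. Let $\mu_d$ be the $d$-dimensional Hausdorff measure, normalized by $\mu_d(K)=1$. The \emph{cells} of $K_n$ are the copies of $K$ obtained by repeatedly dividing $K_n$ into three, including $K_n$ itself. We write $|C|$ for the side length, or \emph{size}, of a cell $C$, and $\mathring C$ for $C$ minus its three vertices. The sides of cells are the \emph{edges}. For $f\in C(K)$ and a cell $C\subset K$, we let $f_C\in C(K)$ be the composition of $f$ with the homothety of $K$ onto $C$.

The geodesic distance $\rho_n$ on $K_n$ is equivalent to the Euclidean one, and a cell $C$ has geodesic diameter $|C|$. Two vertices of cells of a given size are joined by a shortest path made of sides of cells of that size. Hence, for any $r>0$, the Lipschitz constant of $f\in C(K_n)$ with respect to $\rho_n$ is
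\begin{equation}\label{lip}
L(f)=\sup\big\{|f(e^+)-f(e^-)|/|e|:e\text{ an edge of length }|e|\leq r\big\},
\end{equation}
where $e^\pm$ are the endpoints of $e$.

For real $f\in C(K)$ the sums $(5/3)^k\sum_{|e|=2^{-k}}|f(e^+)-f(e^-)|^2$, taken over unoriented edges, increase to the energy $\ce(f)$. Let $\cf$ be the space of functions of finite energy. We use the following facts from \cite[Chapters~2 and~3]{Ki}. The pair $(\ce,\cf)$ is a regular Dirichlet form on $L^2(K,\mu_d)$, the quotient $\cf/\br$ is a Hilbert space, $\osc f\leq c\,\ce(f)^{1/2}$, and
\begin{equation}\label{selfsim}
\ce(f)=(5/3)^k\sum_{|C|=2^{-k}}\ce(f_C).
\end{equation}
A harmonic function is determined by its arbitrary values at $v_0,v_1,v_2$, and its restrictions to cells are harmonic. Piecewise harmonic functions are dense in $\cf$. We put
\[
\delta=\frac{\log(12/5)}{\log2},\qquad\text{so that}\qquad 2^{2-\delta}=\frac53,\qquad\frac65<\delta<d.
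\]

For a unitary $u$ over $C(K_n)$, let $w_C(u)$ be the winding number of $\det u$ along the counterclockwise perimeter of the cell $C$. The winding numbers around the lacunas identify $K_1(C(K_n))$ with a direct sum of copies of $\bz$, one for each lacuna, and $w_C$ is the sum of the winding numbers around the lacunas inside $C$ \cite[Section~1 and Proposition~3.1]{CIS}. Thus $(w_C)_C$ is also an isomorphism of $K_1(C(K_n))$ onto $\bigoplus_C\bz$. We need localized representatives of the dual basis.

\begin{lem}\label{generators}
For each cell $C$ of $K_n$ there is a unitary $u_{n,C}\in C(K_n)$ which equals $1$ outside $\mathring C$, satisfies $L(u_{n,C})\leq4\pi/|C|$, and has winding number $1$ around $C$ and $0$ around all other cells.
\end{lem}
\begin{proof}
Let $[a,b]$ be the side of $C$ which borders the lacuna of the next larger cell containing $C$, oriented counterclockwise with respect to $C$. If $C=K_n$, take any side. Let $C'\subset C$ be the cell of size $|C|/2$ containing $a$. Let $h$ be the affine function on $C'$ equal to $1$ at $(a+b)/2$ and to $0$ at the other two vertices. Set $u_{n,C}=e^{2\pi ih}$ on $C'$ and $u_{n,C}=1$ elsewhere. This function is continuous, and the Lipschitz bound follows from \eqref{lip}. It has a continuous logarithm on every cell which does not contain $C$. It winds once along $[a,b]$ and equals $1$ on the other two sides of $C$. The perimeter of a larger cell meets $C$ only within those two sides.
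\end{proof}

\section{Cells, distance and energy on the solenoid}\label{sec3}

The covering $p\colon K_1\to K$ of \cite{AGI} is the identity on $K$. On $K+v_j$, $j=1,2$, it is the rotation about $v_j$ which carries $K+v_j$ onto $K$. Put $p_n(x)=2^np(2^{-n}x)$. Then $p_n\colon K_{n+1}\to K_n$ has three right inverses $\sigma_{n,0},\sigma_{n,1},\sigma_{n,2}$. They are orientation-preserving Euclidean isometries whose images cover $K_{n+1}$, and $\sigma_{n,0}$ is the inclusion.

The solenoid is $S=\varprojlim(K_n,p_n)$, with projections $q_n\colon S\to K_n$. We regard $\ca_n=C(K_n)$ as a subalgebra of $\ca_\infty=C(S)$. We identify $x\in K_n$ with the point of $S$ whose projections on $K_m$, $m\geq n$, all equal $x$. Thus $K_\infty\subset S$, and $q_n$ is a retraction. Let $\mu$ be the probability measure on $S$ which projects to $3^{-n}\mu_d$ on each $K_n$. It has full support, and it represents the Bohr--F{\o}lner mean:
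\[
\int f\,d\mu=\lim_{n\to\infty}\frac1{\mu_d(K_n)}\int_{K_n}f\,d\mu_d,\qquad f\in\ca_\infty .
\]

The length of a continuous path $\gamma$ in the plane is the integral of $\#\gamma^{-1}(y)$ with respect to one-dimensional Hausdorff measure \cite[2.10.13]{Fe}. Since $p_n$ is isometric on three pieces with finite overlaps, it preserves lengths. It follows that $L(f\circ p_n)=L(f)$, so $L$ is well defined on
\[
\cl=\bigcup_n\{f\in\ca_n:L(f)<\infty\}.
\]
This is the algebra used in \cite{AGI}, and all triples on $\ca_\infty$ below refer to it.

We define the length of a path $\gamma$ in $S$ as the common length of the paths $q_n\gamma$. The \emph{geodesic distance} $\rho(x,y)\in[0,\infty]$ is the infimum of the lengths of paths from $x$ to $y$. For states $\varphi,\psi$, viewed as probability measures, the \emph{Kantorovich distance} is $W(\varphi,\psi)=\inf_\Pi\int\rho\,d\Pi$, where $\Pi$ runs over the couplings of $\varphi$ and $\psi$.

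\begin{prop}\label{kantorovich}
The following hold:
\begin{itemize}
\item[$(a)$] $\rho(x,y)=\sup_n\rho_n(q_nx,q_ny)$, and $\rho$ restricts to the geodesic distance of $K_\infty$;
\item[$(b)$] $W(\varphi,\psi)=\sup\{|\varphi(f)-\psi(f)|:f\in\cl,\ L(f)\leq1\}$.
\end{itemize}
\end{prop}
\begin{proof}
$(a)$ The sequence $\rho_n(q_nx,q_ny)$ increases, and its supremum $r$ is at most $\rho(x,y)$. If $r<\infty$, choose $r$-Lipschitz paths $\gamma_n\colon[0,1]\to K_n$ from $q_nx$ to $q_ny$. By Ascoli's theorem and a diagonal argument, along a subsequence $q_m\gamma_n$ converges uniformly for every $m$. The limits define a path in $S$ from $x$ to $y$ of length at most $r$. For $x,y\in K_n$ we have $\rho_m(x,y)=\rho_n(x,y)$ for all $m\geq n$, because $q_n$ is a retraction which preserves lengths. This gives the second assertion.

$(b)$ Call the supremum $r$. Clearly $r\leq W(\varphi,\psi)$. By Kantorovich--Rubinstein duality on the compact space $K_n$ \cite[Chapter~5]{Vi}, the projections of $\varphi$ and $\psi$ on $K_n$ have a coupling $\Pi_n$ with $\int\rho_n\,d\Pi_n\leq r$. Let $\Pi$ be a weak$^*$ cluster point of the $\Pi_n$ on $S\times S$. Its marginals agree with $\varphi$ and $\psi$ on every $\ca_m$, so it is a coupling. The functions $\rho_m(q_mx,q_my)$ are continuous and increase with $m$, so each has $\Pi$-integral at most $r$. Monotone convergence and $(a)$ give $\int\rho\,d\Pi\leq r$.
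\end{proof}

A \emph{cell of $S$} is a set $C=\bigcap_{n\geq n_0}q_n^{-1}(C_n)$, where $C_{n_0}$ is a cell of $K_{n_0}$ and $C_{n+1}=\sigma_{n,a_n}(C_n)$ with $a_n\in\{0,1,2\}$. Each $q_n\colon C\to C_n$ is a homeomorphism. Through it we define $|C|$, $\mathring C$ and the homomorphism $w_C\colon K_1(\ca_\infty)\to\bz$. The cells of any given size cover $S$, and the corresponding sets $\mathring C$ are disjoint.

If $n\geq0$ is minimal with $|C|\leq2^n$, we parametrize $C$ by the map $\iota_C\colon K\to C$ for which $q_n\iota_C$ is a homothety, and put $f_C=f\circ\iota_C$. Then
\begin{equation}\label{cells}
L(f_C)\leq|C|\,L(f)\quad(f\in\cl),\qquad\qquad\lim_{r\to0}\,\sup_{|C|\leq r}\osc f_C=0\quad(f\in\ca_\infty).
\end{equation}
For $f\in\ca_n$ and $|C|\leq2^n$ we have $f_C=f_{q_nC}$.

The cells of size $1$ correspond to the sequences $(a_n)_{n\geq0}$. Let $dU$ be the uniform Bernoulli measure on them, so that $\int f\,d\mu=\int\!\int_Kf_U\,d\mu_d\,dU$. Let $\cf_\infty$ be the space of real $f\in\bigcup_n\ca_n$ such that $f_U\in\cf$ for all unit cells $U$, and put
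\[
\ce_\infty(f)=\int\ce(f_U)\,dU=3^{-n}\sum_{U\subset K_n}\ce(f_U),\qquad f\in\cf_\infty\cap\ca_n .
\]

\begin{prop}
The form $(\ce_\infty,\cf_\infty)$ is closable in $L^2(S,\mu)$, and its closure is a regular Dirichlet form.
\end{prop}
\begin{proof}
The map $f\mapsto(f_U)_U$ is an isometry into $L^2(dU;L^2(K))$. It turns $\ce_\infty$ into a restriction of the closed form $\int\ce\,dU$ with domain $L^2(dU;\cf)$, so $\ce_\infty$ is closable. It is Markovian because $\ce$ is, and hence so is its closure \cite[Theorem~3.1.1]{FOT}. Finally, $\cf_\infty$ is uniformly dense in the real part of $C(S)$.
\end{proof}

\begin{dfn}
For $k=\sum_na_n3^n\geq0$, written in base $3$, let $U_k\subset K_\infty$ be the unit cell with sequence $(a_n)$. The \emph{standard family} $\cc_*$ consists, for each $k\geq0$, of the $3^k$ cells of size $2^{-k}$ contained in $U_k$.
\end{dfn}

The property of this enumeration which we need is
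\begin{equation}\label{periodic}
q_n(U_k)=U_{k\bmod3^n},\qquad\text{and }U_0,\dots,U_{3^n-1}\text{ are the unit cells of }K_n .
\end{equation}

\section{Two elementary triples on the gasket}\label{sec4}

The \emph{edge triple} $\ct_e$ on $C(K)$ acts on the $\ell^2$-space of the six oriented sides of $K$. Here $\pi_e(f)e=f(e^+)e$, and $D_e$ reverses orientations. We have $|D_e|=1$ and $\|[D_e,f]\|=\max_e|f(e^+)-f(e^-)|$. The energy functional is $\sum_e|f(e^+)-f(e^-)|^2$, which is at most $2\ce(f)$, and the index map vanishes.

For the \emph{circle triple} $\ct_c$, parametrize the perimeter of $K$ counterclockwise by $t\in\br/2\pi\bz$, at constant speed and starting from $v_0$. Functions act by multiplication on $L^2(\br/2\pi\bz)$, and
\[
D_c=\sgn(A)|A|^{5/6},\qquad A=-i\frac d{dt}+\frac12 .
\]
The exponent $5/6$ lies in the interval $\big(1/\delta,(3-\delta)/2\big)$ which was singled out in \cite{CGIS}.

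\begin{prop}\label{circle}
The following hold:
\begin{itemize}
\item[$(a)$] $D_c$ is invertible, and $\tr|D_c|^{-s}<\infty$ for $s>6/5$;
\item[$(b)$] $\|[D_c,f]\|\leq L(f)$ for Lipschitz $f$, and the index map of $\ct_c$ is $w_K$;
\item[$(c)$] the energy functional of $\ct_c$ satisfies $Z_f(s)\leq c\,\ce(f)$ for $f\in\cf$ and $s\in[\delta,2]$.
\end{itemize}
\end{prop}
\begin{proof}
$(a)$ The eigenvalues are $\lambda_n=\sgn(n+\frac12)|n+\frac12|^{5/6}$, $n\in\bz$.

$(b)$ There is a constant $b>0$ such that, for real $x\neq0$,
\[
\sgn(x)|x|^{5/6}=b\int_0^\infty\frac12\Big(\frac1{x+iy}+\frac1{x-iy}\Big)y^{5/6}\,dy=b\int_0^\infty\frac{x\,y^{5/6}}{x^2+y^2}\,dy .
\]
Since $|A|\geq1/2$, we have $\|[(A\pm iy)^{-1},f]\|\leq\|[A,f]\|/(\frac14+y^2)$. Integrate, and evaluate the integral by the same formula at $x=1/2$. The form $[D_c,f]$ on trigonometric polynomials is then bounded by
\[
2^{1/6}\|[A,f]\|\leq2^{1/6}\frac3{2\pi}L(f)\leq L(f).
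\]
These polynomials are a core for $D_c$, so $f$ preserves the domain and the bound follows. The positive spectral subspace is the Hardy space, so the index formula is the Toeplitz index theorem.

$(c)$ We have $|\lambda_{n+j}-\lambda_n|\leq2|j|^{5/6}$. In terms of the Fourier coefficients of $f$ on the perimeter,
\begin{equation}\label{fourier}
Z_f(s)=\sum_j|\hat f(j)|^2\sum_n(\lambda_{n+j}-\lambda_n)^2|\lambda_n|^{-s}\leq4\tr|D_c|^{-s}\sum_j|j|^{5/3}|\hat f(j)|^2 .
\end{equation}
That the last sum is at most $c\,\ce(f)$ is a consequence of Jonsson's trace theorem \cite{Jo}, but we give a direct argument. Let $f_k$ be the piecewise linear function on the perimeter which interpolates $f$ at the endpoints of the edges of length $2^{-k}$. By the definition of $\ce$ we have $\|f_k'\|_2^2\leq c\,2^k(3/5)^k\ce(f)$. The function $g_k=f_{k+1}-f_k$ vanishes at those endpoints, so $\|g_k\|_2\leq c\,2^{-k}\|g_k'\|_2$. H\"older's inequality gives
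\[
\sum_j|j|^{5/3}|\hat g_k(j)|^2\leq c\,\|g_k'\|_2^{5/3}\|g_k\|_2^{1/3}\leq c\,\big(2^{-1/3}\cdot\tfrac65\big)^k\ce(f).
\]
Since $(6/5)^3<2$, the square roots of these bounds are summable. As $f=f_0+\sum_kg_k$ uniformly on the perimeter, the claim follows.
\end{proof}

\begin{lem}\label{renorm}
Let $Q_s(f)$ be the energy functional of $\ct_e$ or of $\ct_e\oplus\ct_c$. There is a continuous function $\gamma\colon[\delta,2]\to[2,\infty)$ such that, for all $f\in\cf$ and uniformly in $s\in[\delta,2]$,
\[
Q_{s,k}(f):=(5/3)^k\sum_{C\subset K,\ |C|=2^{-k}}Q_s(f_C)\longrightarrow\gamma(s)\,\ce(f)\qquad(k\to\infty).
\]
\end{lem}
\begin{proof}
Harmonic functions modulo constants form a real plane, on which the rotation of $K$ acts with order three. The quadratic forms $Q_s$ and $\ce$ are invariant under this rotation; for the circle this is clear from \eqref{fourier}. Hence $Q_s=\gamma(s)\ce$ on that plane. The edge triple contributes $2$ to $\gamma(s)$, and $\gamma$ is continuous by dominated convergence.

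By \eqref{selfsim}, if $f$ is piecewise harmonic then $Q_{s,k}(f)=\gamma(s)\ce(f)$ for all $s$ and all large $k$. By Proposition~\ref{circle}$(c)$ and \eqref{selfsim}, the seminorms $Q_{s,k}^{1/2}$ are bounded by $c\,\ce^{1/2}$, uniformly in $s$ and $k$. The result follows by density.
\end{proof}

\section{A spectral triple with compact resolvent on the inductive limit $\ca_\infty$}\label{sec5}

\begin{dfn}
A family $\cc=(C_i)_{i\in I}$ of cells of $S$, with repetitions allowed, is \emph{equidistributed} with density $\kappa\geq0$ if $\#\{i:|C_i|\geq r\}\leq c\,r^{-d}$ for all $r>0$, and
\[
\Res_{s=d}\sum_i|C_i|^sf(x_i)=\kappa\int f\,d\mu,\qquad f\in\ca_\infty .
\]
Here $x_i\in C_i$; by \eqref{cells} the choice of these points is irrelevant.
\end{dfn}

\begin{lem}\label{volume}
The following hold.
\begin{itemize}
\item[$(a)$] The family $\cc_*$ is equidistributed with density $1/\log2$.
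\item[$(b)$] Let $(C_i)$ be equidistributed with density $\kappa$. Let $D_o$ be an invertible self-adjoint operator on $\ch_o$ with $\tr|D_o|^{-s_0}<\infty$ for some $s_0<d$, and let $\pi_i$ be unital representations of $C(K)$ on $\ch_o$. Put $\pi(f)=\bigoplus_i\pi_i(f_{C_i})$ and $D=\bigoplus_i\pm|C_i|^{-1}D_o$, with arbitrary signs. Then $\cn(\lambda)=O(\lambda^d)$ and
\[
\Res_{s=d}\tr\big(\pi(f)|D|^{-s}\big)=\kappa\,\tr|D_o|^{-d}\int f\,d\mu,\qquad f\in\ca_\infty .
\]
\end{itemize}
\end{lem}
\begin{proof}
$(a)$ The growth condition is clear. By \eqref{cells}, the sum of $f(x_i)$ over the cells of size $2^{-k}$ equals $3^k\big(\int_Kf_{U_k}\,d\mu_d+o(1)\big)$. If $f\in\ca_n$, then by \eqref{periodic} the last integral is periodic in $k$, with mean $\int f\,d\mu$. Apply \eqref{abel}, and then the density of $\bigcup_n\ca_n$.

$(b)$ If $\lambda_j$ are the eigenvalues of $|D_o|$, then
\[
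\cn(\lambda)=\sum_j\#\{i:|C_i|\geq\lambda_j/\lambda\}\leq c\,\lambda^d\tr|D_o|^{-d}.
\]
Moreover, $\tr(\pi_i(f_{C_i})|D_o|^{-s})$ differs from $f(x_i)\tr|D_o|^{-s}$ by at most $\osc f_{C_i}\cdot\tr|D_o|^{-s}$. Multiply by $|C_i|^s$ and sum. By \eqref{cells} the errors do not contribute to the residue.
\end{proof}

We now define our triple. Let $(\pi_o,\ch_o,D_o)=\ct_e\oplus\ct_c$, and let $\ct_\infty=(\pi,\ch,D)$ be given by
\[
\ch=\bigoplus_{C\in\cc_*}\ch_o,\qquad\pi(f)=\bigoplus_{C\in\cc_*}\pi_o(f_C),\qquad D=\bigoplus_{C\in\cc_*}|C|^{-1}D_o .
\]
We denote by $\ct_\infty^e$ the triple obtained in the same way from $\ct_e$ alone.

\begin{thm}\label{main}
The triple $\ct_\infty$ is a spectral triple on $\ca_\infty$. In particular, $D$ has compact resolvent. Moreover:
\begin{itemize}
\item[$(a)$] the metric dimension is $d=\log3/\log2$, $\cn(\lambda)=O(\lambda^d)$, and
\[
\oint f=\frac{\tr|D_o|^{-d}}{\log3}\,\lim_{n\to\infty}\frac1{\mu_d(K_n)}\int_{K_n}f\,d\mu_d,\qquad f\in\ca_\infty;
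\]
\item[$(b)$] $\|[D,f]\|=L(f)$ for $f\in\cl$, and $\rho_D(\varphi,\psi)=W(\varphi,\psi)$ for all states; in particular, the Connes distance between any two points of $S$ is their geodesic distance;
\item[$(c)$] for $f\in\cf_\infty$, the functional $Z_f(s)$ is finite when $s>\delta$, and
\[
\Res_{s=\delta}Z_f(s)=\frac{\gamma(\delta)}{\log2}\,\ce_\infty(f);
\]
\item[$(d)$] the index map is $\sum_{C\in\cc_*}w_C$, and it takes the value $1$ on each of the generators $u_{0,C}$ of $K_1(\ca_0)$.
\end{itemize}
The triple $\ct^e_\infty$ is also a spectral triple. It satisfies $(a)$--$(c)$, with $\tr|D_o|^{-d}=6$ and $\gamma(\delta)=2$, and its index map vanishes.
\end{thm}
\begin{proof}
The arguments for $(a)$--$(c)$ apply to both triples.

$(a)$ Lemma~\ref{volume} gives the bound on $\cn$, hence the compactness of the resolvent, and also the integral. The dimension is read from $\tr|D|^{-s}=\tr|D_o|^{-s}/(1-3\cdot2^{-s})$. Since $\mu$ has full support, the integral formula shows that $\pi$ is faithful.

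$(b)$ By \eqref{cells} and Proposition~\ref{circle}$(b)$, every summand of $[D,f]$ has norm at most $L(f)$. Hence $f$ preserves the domain of $D$, and $\|[D,f]\|\leq L(f)$.

For the converse, let $f\in\cl\cap\ca_n$, and let $e$ be an edge of $K_n$ of length $2^{-j}\leq1$. By \eqref{periodic}, $e$ lies in $q_n(U_k)$ for some $k\geq j$. Divide $e$ into $2^{k-j}$ consecutive edges of length $2^{-k}$. Each of them is the image under $q_n$ of a side of a cell in $\cc_*$. The edge summand of that cell shows that the increment of $f$ along it is at most $2^{-k}\|[D,f]\|$ in modulus. Adding the increments gives $|f(e^+)-f(e^-)|\leq|e|\,\|[D,f]\|$. By \eqref{lip}, $L(f)\leq\|[D,f]\|$. The remaining statements follow from Proposition~\ref{kantorovich}.

$(c)$ The summand attached to $C$ contributes $|C|^{s-2}Q_s(f_C)$. Since $2^{2-\delta}=5/3$,
\[
Z_f(s)=\sum_{k\geq0}2^{-k(s-\delta)}Q_{s,k}(f_{U_k}).
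\]
By \eqref{periodic}, the sequence $f_{U_k}\in\cf$ is periodic, so it takes finitely many values. Lemma~\ref{renorm} therefore gives $Q_{s,k}(f_{U_k})=\gamma(s)\ce(f_{U_k})+o(1)$, uniformly in $s\in[\delta,2]$. The mean of $\ce(f_{U_k})$ over a period is $\ce_\infty(f)$, and \eqref{abel} yields the residue. Finiteness for $s>2$ follows because $D$ is invertible.

$(d)$ The Fredholm operator $PuP$ is block diagonal, so its index is the sum of the indices of its blocks. By Proposition~\ref{circle}$(b)$, the cell $C$ contributes $w_C(u)$ to the index map. Finally, $q_0$ maps $\cc_*$ bijectively onto the set of cells of $K$.
\end{proof}

\begin{rem}
The triple $\ct^e_\infty$ is the restriction to a reducing subspace of the representation and the Dirac operator considered in \cite{AGI} on the $\ell^2$-space of all edges of $K_\infty$. It reproduces the conclusions of \cite[Theorem~6.7]{AGI}, including the constant $6/\log3$. The commutator seminorm of the semifinite triple is also $L$ \cite[Proposition~6.6]{AGI}, so Proposition~\ref{kantorovich} computes its Connes distance on all states as well.
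\end{rem}

As noted in \cite{AGI}, $\rho$ is unbounded on $K_\infty$, and so it cannot be the distance of a compact quantum metric space. It can, however, be the length distance of one.

Let $V_n$ be the set of vertices of the cells of size $2^{-n}$ in $K_{n+1}$. To each $x\in V_n$ attach the two-point triple
\[
f\mapsto\begin{pmatrix}f(x)&0\\0&f(q_nx)\end{pmatrix},\qquad 2^{n^2}\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
For $N\geq0$, let $\ct_N$ be the direct sum of $\ct_\infty$ and of these triples, over all $n\geq N$ and $x\in V_n$. Let $D_N$ be its Dirac operator.

\begin{thm}\label{metric}
Each $\ct_N$ is a spectral triple which satisfies $(a)$, $(c)$ and $(d)$ of Theorem~\ref{main}, with the same constants. The distance $\rho_{D_N}$ induces the weak$^*$ topology on the states. It equals $\rho$ on every cell of size $2^N$, it assigns to every path in $S$ its length as defined in Section~\ref{sec3}, and it increases to $W$ as $N\to\infty$.
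\end{thm}
\begin{proof}
Since $\#V_n\leq9^{n+1}$, the added operator is $s$-summable for every $s>0$. An element of $\ca_m$ commutes with all the added summands with $n\geq m$, so only finitely many of them contribute to its commutator or to its energy. Being finite-dimensional, they do not contribute to the index. This proves the first assertion.

Let $f\in\cl$ satisfy $\|[D_N,f]\|\leq1$, and let $n\geq N$. Then $L(f)\leq1$, and $|f(x)-f(q_nx)|\leq2^{-n^2}$ for $x\in V_n$. Every point of $K_{n+1}$ is within $2^{-n}$ of $V_n$, so $|f-f\circ q_n|\leq3\cdot2^{-n}$ on $K_{n+1}$. Telescoping gives
\[
\|f-f\circ q_n\|_\infty\leq6\cdot2^{-n}.
\]
The restriction of $f$ to $K_n$ is $1$-Lipschitz. By Ascoli's theorem, the unit ball of the commutator seminorm is therefore totally bounded modulo constants. This is Rieffel's criterion \cite[Theorem~1.8]{Ri} for $\rho_{D_N}$ to induce the weak$^*$ topology.

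That ball grows with $N$, is contained in $\{L\leq1\}$, and contains $\{L\leq1\}\cap\ca_N$. By Proposition~\ref{kantorovich}, $\rho_{D_N}$ increases to $W$, and
\[
\rho_N(q_Nx,q_Ny)\leq\rho_{D_N}(x,y)\leq\rho(x,y),\qquad x,y\in S.
\]
The two outer terms agree on a cell of size $2^N$, because paths in $K_N$ lift to such a cell. Summing the inequalities over the subdivisions of a path gives the statement on lengths.
\end{proof}

\section{The K-homology classes compatible with the geometry}\label{sec6}

Each $K_n$ is a connected compact planar set, so $K_0(\ca_\infty)=\bz$. By the universal coefficient theorem, an odd K-homology class of $\ca_\infty$ is the same as a homomorphism $K_1(\ca_\infty)\to\bz$. We ask which of them are the index maps of spectral triples with the following properties of $\ct_\infty$:
\begin{itemize}
\item[(G)] $\rho_D=W$ on the state space;
\item[(V)] $\cn(\lambda)=O(\lambda^d)$, and $f\mapsto\Res_{s=d}\tr(f|D|^{-s})$ exists on $\ca_\infty$ and is a positive multiple of $\mu$;
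\item[(E)] $Z_f(s)<\infty$ for $f\in\cf_\infty$ and $s>\delta$, and $f\mapsto\Res_{s=\delta}Z_f(s)$ exists on $\cf_\infty$ and is a positive multiple of $\ce_\infty$.
\end{itemize}

\subsection{A local bound for the index}
Consider any triple on $C(X)$, with $X$ a compact metrizable space, and extend $\pi$ to bounded Borel functions. For $\lambda>0$ define a positive measure on $X$ by
\[
\beta_\lambda(f)=4\tr\big(\pi(f)\,e_{|D|}[0,\lambda]\big).
\]
It increases with $\lambda$, and its total mass is $4\cn(\lambda)$.

\begin{lem}\label{local}
Let $u\in C(X)$ be a unitary which preserves the domain of $D$ and satisfies $5\|[D,u]\|\leq\lambda$. Then $|\chi(u)|\leq\beta_\lambda(\{x:u(x)\neq1\})$.
\end{lem}
\begin{proof}
Put $V(u)=\{\xi\in P\ch:Pu\xi=0\}$, so that $\chi(u)=\dim V(u^*)-\dim V(u)$. The hypotheses are symmetric in $u$ and $u^*$, so it suffices to bound $\dim V(u)$.

Let $e_+=e_D(\lambda,R]$ and $e_-=e_D[-R,0)$. Differentiating $e^{-tD}e_+u^*e_-e^{tD}$ and integrating over $t>0$, we get
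\[
e_+u^*e_-=\int_0^\infty e^{-tD}e_+[D,u^*]e_-e^{tD}\,dt .
\]
The right-hand side has norm at most $\|[D,u^*]\|/\lambda\leq1/5$. Letting $R\to\infty$ gives $\|e_D(\lambda,\infty)u^*(1-P)\|\leq1/5$.

Let $G=e_D[0,\lambda]$, and let $E$ be the image under $\pi$ of the indicator of $\{u\neq1\}$. Take a unit vector $\xi\in V(u)$. Since $\xi=u^*(1-P)u\xi$, we have $\|\xi-G\xi\|\leq1/5$. Since $\xi\perp u\xi$, we have
\[
\sqrt2=\|(u-1)\xi\|=\|(u-1)E\xi\|\leq2\|E\xi\|.
\]
Hence $\|EG\xi\|\geq1/\sqrt2-1/5>1/2$. Summing the squares over an orthonormal basis of $V(u)$ gives $\dim V(u)\leq4\tr(EG)\leq\beta_\lambda(\{u\neq1\})$.
\end{proof}

\subsection{Distance and volume}
A \emph{cycle} is an integer-valued function $m$ on the cells of $S$ such that $M(r)=\sum_{|C|\geq r}|m_C|$ is finite for every $r>0$. It defines a homomorphism $\chi_m=\sum_Cm_Cw_C$, the sum being finite on each unitary by \eqref{cells}. The cycle is determined by $\chi_m$, since $m_C=\chi_m(u_{n,q_nC})$ for all large $n$.

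\begin{thm}\label{class}
A homomorphism $\chi\colon K_1(\ca_\infty)\to\bz$ is the index map of a spectral triple satisfying
\begin{itemize}
\item[$(a)$] {\rm(G)}, if and only if $\chi=\chi_m$ for a cycle $m$;
\item[$(b)$] {\rm(G)} and $\cn(\lambda)=O(\lambda^d)$, if and only if in addition $M(r)=O(r^{-d})$ as $r\to0$;
\item[$(c)$] {\rm(G)} and {\rm(V)}, if and only if in addition some equidistributed family contains each cell $C$ at least $|m_C|$ times.
\end{itemize}
\end{thm}
\begin{proof}
\emph{Sufficiency.} For each cell $C$, add to $\ct^e_\infty$ a number $|m_C|$ of copies of the representation $f\mapsto\pi_c(f_C)$, with the operator $\sgn(m_C)|C|^{-1}D_c$. The resolvent is compact because $M(r)<\infty$. The commutator seminorm is still $L$, and the index map is $\chi_m$. In case $(b)$, the counting argument of Lemma~\ref{volume}$(b)$ bounds $\cn$. In case $(c)$, for each remaining member $C$ of the family add the operator $|C|^{-1}D_c$ with the scalar representation $f\mapsto f_C(v_0)1$. This changes neither the commutators nor the index, and Lemma~\ref{volume}$(b)$ gives (V).

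\emph{Necessity in $(a)$ and $(b)$.} Consider the unit balls of $L$ and of $\|[D,\cdot]\|$ in the real part of $\cl$. They are convex and invariant under the addition of constants. By (G) and Proposition~\ref{kantorovich}$(b)$ they have the same support function, so they have the same uniform closure. The seminorm $\|[D,\cdot]\|$ is lower semicontinuous, since its matrix elements between vectors in the domain of $D$ are continuous. Hence $\|[D,f]\|\leq L(f)$ for real $f\in\cl$, and $\|[D,f]\|\leq2L(f)$ for all $f\in\cl$.

Put $\Lambda=40\pi$, and $m^n_C=\chi(u_{n,C})$ for each cell $C$ of $K_n$. Lemmas~\ref{generators} and~\ref{local} give
\begin{equation}\label{bound}
|m^n_C|\leq\beta_{\Lambda/|C|}\big(q_n^{-1}\mathring C\big),\qquad\text{hence}\qquad\sum_{C\subset K_n,\ |C|=2^j}|m^n_C|\leq4\cn(\Lambda2^{-j}).
\end{equation}
If $|C|=2^j\geq1$, we may also apply Lemma~\ref{local} to the $2^j$-th power of $u_{n,C}$, and obtain $2^j|m^n_C|\leq4\cn(\Lambda)$. So there is $j_0\geq0$ such that $m^n_C=0$ whenever $|C|\geq2^{j_0}$.

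Let $n\geq j_0$. Comparing winding numbers, we see that in $K_1(\ca_{n+1})$ the class of $u_{n,C}$ is the sum of the three classes of $u_{n+1,\sigma_{n,a}C}$ and of a multiple of the class of $u_{n+1,K_{n+1}}$. The last class is annihilated by $\chi$. Therefore
\begin{equation}\label{additive}
m^n_C=\sum_{a=0}^2m^{n+1}_{\sigma_{n,a}C}.
\end{equation}

Fix a size $2^j$ with $j<j_0$. By \eqref{additive} and \eqref{bound}, the integers $\sum_{|C|=2^j}|m^n_C|$ are nondecreasing in $n$ and bounded, so they are eventually constant. From then on there is no cancellation in \eqref{additive}. The number of nonzero $m^n_C$ of this size is nondecreasing and bounded, so it too is eventually constant. Thus, for large $n$, each nonzero $m^n_C$ passes unchanged to exactly one of the three lifts of $C$. The resulting branches are finitely many cells $C$ of $S$, carrying integers $m_C$. By \eqref{additive},
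\[
m^n_{C'}=\sum_{q_nC=C'}m_C\qquad\text{for all }n\geq j_0\text{ and all cells }C'\subset K_n\text{ of size }2^j.
\]
Doing this for all $j<j_0$ defines a cycle $m$. The homomorphisms $\chi$ and $\chi_m$ agree on all the generators $u_{n,C}$ with $n\geq j_0$, so $\chi=\chi_m$. The sets $q_n^{-1}\big((q_nC)^{\circ}\big)$, where $(\,\cdot\,)^\circ$ denotes removal of the vertices, decrease to $\mathring C$. Hence \eqref{bound} gives
\begin{equation}\label{domination}
|m_C|\leq\beta_{\Lambda/|C|}(\mathring C)\qquad\text{for every cell }C\text{ of }S.
\end{equation}
Summing over cells proves $(b)$.

\emph{Necessity in $(c)$.} For $k\geq0$ consider the measures
\[
\nu_k=\int_k^{k+1}3^{k+1-t}\beta_{\Lambda2^t}\,dt\geq\beta_{\Lambda2^k}.
\]
By (V), $\nu_k(S)=O(3^k)$. For $f\geq0$ and $s>d$, the sum $\sum_k2^{-ks}\nu_k(f)$ lies between $J(s)$ and $2^{s-d}J(s)$, where
\[
J(s)=3\int_0^\infty2^{-ts}\beta_{\Lambda2^t}(f)\,dt=\frac{12}{s\log2}\tr\big(\pi(f)\max(1,|D|/\Lambda)^{-s}\big).
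\]
By (V) again, there is $\kappa>0$ such that
\begin{equation}\label{nu}
\Res_{s=d}\sum_k2^{-ks}\nu_k(f)=\kappa\int f\,d\mu,\qquad f\in\ca_\infty .
\end{equation}

By \eqref{domination}, we can write $\nu_k=\nu'_k+\sum_{|C|=2^{-k}}\nu_C$, where $\nu_k'\geq0$ and $\nu_C$ is a positive measure of mass $|m_C|$ on $\mathring C$. Choose Borel partitions $\mathcal P_k$ of $S$ with at most $2^k$ members, whose mesh tends to $0$ for some metric inducing the topology of $S$. Form the family which consists of $|m_C|$ copies of each cell $C$ and, for every $k$ and $Y\in\mathcal P_k$, of $\lfloor\nu'_k(Y)\rfloor$ copies of a cell of size $2^{-k}$ meeting $Y$.

This family has at most $\nu_k(S)$ members of size $2^{-k}$. By uniform continuity and \eqref{cells}, the sum of $f(x_i)$ over those members is $\nu_k(f)+o(3^k)$. By \eqref{nu}, the family is equidistributed.
\end{proof}

\begin{rem}
The three conditions are different. For instance, the sum of $w_C$ over all cells of $K\subset S$ satisfies $(b)$ but not $(c)$, because $\mu(K)=0$. Note also that a nonzero cycle involves only finitely many cells of each size. With a compact resolvent, (G) and a nonzero index map, it is therefore impossible to treat all cells of a given size alike. Some choice, such as that of the family $\cc_*$, is unavoidable.
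\end{rem}

\subsection{Energy}
Put
\[
\theta=1+\frac d{2-\delta}=\frac{\log5}{\log(5/3)}.
\]
For a cycle $m$ and a cell $C'\subset K$, let $\widetilde m_{C'}$ be the sum of $|m_C|$ over the cells $C$ of $S$ with $|C|=|C'|$ and $q_0C=C'$. If $m$ is nonnegative and supported on cells of size at most $1$, then $\widetilde m_{C'}=\chi_m(u_{0,C'})$.

\begin{thm}\label{threshold}
The following hold.
\begin{itemize}
\item[$(a)$] The index map of any spectral triple with {\rm(V)} and {\rm(E)} satisfies
\[
\limsup_{k\to\infty}\Big(\sum_{C\subset K,\ |C|=2^{-k}}|\chi(u_{0,C})|^\theta\Big)^{1/k}\leq3 .
\]
\item[$(b)$] If a cycle $m$ satisfies
\[
\limsup_{k\to\infty}\Big(\sum_{C\subset K,\ |C|=2^{-k}}\widetilde m_C^{\,\theta}\Big)^{1/k}<3,
\]
then $\chi_m$ is the index map of a spectral triple with {\rm(G)}, {\rm(V)} and {\rm(E)}.
\end{itemize}
\end{thm}
\begin{proof}
$(a)$ Fix $s\in(\delta,2)$. The seminorm $Z_f(s)^{1/2}$ is finite and lower semicontinuous on the Hilbert space $\cf/\br$. By Baire's theorem, $Z_f(s)\leq c_s\ce(f)$.

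For a unitary $u$, the spaces $V(u)$ and $V(u^*)$ of Lemma~\ref{local} have dimension at most the square of the Hilbert--Schmidt norm of $[P,u]$. This square is the sum of $|(\xi_a,u\xi_b)|^2$ over the pairs in which exactly one of $\lambda_a,\lambda_b$ is negative. For such pairs $|\lambda_a-\lambda_b|\geq|\lambda_b|$. Separating the indices $b$ with $|\lambda_b|\leq\lambda$ from the others gives
\begin{equation}\label{HS}
|\chi(u)|\leq\cn(\lambda)+\lambda^{s-2}Z_u(s),\qquad\lambda>0 .
\end{equation}

In the definition of $u_{0,C}$, replace the affine function $h$ by the harmonic function with the same values at the vertices. The class in $K_1$ is unchanged. If $|C|=2^{-k}$, the real and imaginary parts of the new unitary have energy at most $c\,(5/3)^k$, by \eqref{selfsim}.

For an integer $t\geq1$, let $X_t$ be the set of cells $C\subset K$ of size $2^{-k}$ with $|\chi(u_{0,C})|\geq t$. Let $u$ be the product over $X_t$ of the new unitaries or their inverses, chosen so that all the indices are positive. The factors differ from $1$ on disjoint sets $\mathring C$, so their energies add. With a new constant $c_s$, \eqref{HS} yields
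\[
t\,\#X_t\leq\cn(\lambda)+c_s\lambda^{s-2}(5/3)^k\,\#X_t .
\]
Choose $\lambda$ so that $c_s\lambda^{s-2}(5/3)^k=t/2$. Then $t\,\#X_t\leq2\cn(\lambda)$. If $k$ is large and $X_t\neq\varnothing$, then $\lambda\geq1$, since otherwise $2c_s(5/3)^k<t\leq2\cn(1)$. Thus, for large $k$,
\[
\#X_t\leq c'_s\,t^{-1-d/(2-s)}(5/3)^{kd/(2-s)}.
\]
Since $d/(2-s)>\theta-1$, we conclude that
\[
\sum_{|C|=2^{-k}}|\chi(u_{0,C})|^\theta\leq\theta\sum_{t\geq1}t^{\theta-1}\#X_t\leq c''_s(5/3)^{kd/(2-s)}.
\]
As $s\to\delta$, the base $(5/3)^{d/(2-s)}$ tends to $2^d=3$.

$(b)$ Choose $\eta\in(0,1/2)$ such that the sums in the hypothesis are $O(3^{k(1-2\eta)})$. For a cell $C$ with $m_C\neq0$ and $|C|=2^{-k}\leq1$, put
\[
\lambda_C=2^{k(1-\eta)}\,\widetilde m_{q_0C}^{-1/(2-\delta)}\leq|C|^{-1}.
\]
For the finitely many larger cells in the support of $m$, put $\lambda_C=|C|^{-1}$. Add to $\ct^e_\infty$, for each $C$, a number $|m_C|$ of copies of $f\mapsto\pi_c(f_C)$ with the operator $\sgn(m_C)\lambda_CD_c$. Call $D'$ the sum of the added operators. We have
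\[
\sum_{|C|\leq1}|m_C|\lambda_C^{-d}=\sum_k3^{-k(1-\eta)}\sum_{C'\subset K,\ |C'|=2^{-k}}\widetilde m_{C'}^{\,\theta}<\infty .
\]
So $\tr|D'|^{-d}<\infty$, and (V) is preserved. The commutator seminorm is still $L$, and the index map is $\chi_m$.

Now let $f\in\cf_\infty\cap\ca_n$. For $|C|=2^{-k}$ we have
\[
|m_C|\lambda_C^{2-\delta}=(5/3)^{k(1-\eta)}\frac{|m_C|}{\widetilde m_{q_0C}}.
\]
The last fractions add up to at most $1$ over the cells with a given projection $q_nC$. By Proposition~\ref{circle}$(c)$ and \eqref{selfsim}, the added cells of size at most $1$ contribute to $Z_f(\delta)$ at most
\[
c\sum_k(5/3)^{k(1-\eta)}\sum_{C\subset K_n,\ |C|=2^{-k}}\ce(f_C)=c\,3^n\ce_\infty(f)\sum_k(5/3)^{-k\eta}<\infty .
\]
The larger cells contribute a finite amount too. Since $D'$ is invertible, its energy functional is finite for $s\geq\delta$ and bounded as $s\to\delta^+$. Hence (E) is preserved.
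\end{proof}

\begin{rem}
For nonnegative cycles supported on cells of size at most $1$, Theorem~\ref{threshold} leaves only the critical growth rate $3$ undecided. The triple $\ct_\infty$ has exactly this rate. On the other hand, the cycle which gives weight $2^k$ to a single cell of size $2^{-k}$, for every $k\geq0$, satisfies Theorem~\ref{class}$(c)$, but no triple with (V) and (E) realizes it, because $2^\theta>3$. We do not have a necessary and sufficient condition for (G), (V) and (E) together.
\end{rem}

\subsection{The conjecture of Christensen, Ivan and Schrohe}
On the gasket, Lemma~\ref{local} can be applied under a weaker hypothesis than (G): it is enough to know the Connes distance between points, and the dense subalgebra may be arbitrary. For a cell $C\subset K$, choose a point $z_C$ in its central lacuna. The integers $b_C=\chi(z-z_C)$ are the coordinates of a K-homology class used in \cite{CIS}. The last assertion below is \cite[Conjecture~3.9]{CIS}.

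\begin{thm}\label{cis}
Consider a spectral triple on $C(K)$, over any dense unital $*$-subalgebra, whose Connes distance between points is the geodesic distance $\rho_0$. There is an absolute constant $c$ such that
\[
\sum_{|C|=2^{-k}}|\chi(u_{0,C})|\leq c\,\cn(c\,2^k),\qquad k\geq0 .
\]
If moreover $\tr|D|^{-s}<\infty$ for all $s>d$, then
\[
\limsup_{k\to\infty}\Big(\sum_{|C|=2^{-k}}|b_C|\Big)^{1/k}\leq3 .
\]
\end{thm}
\begin{proof}
We work in the algebra of all $f\in C(K)$ which preserve the domain of $D$ and have bounded commutator, and write $\|f\|_D=\|[D,f]\|$. This seminorm obeys the Leibniz inequality. If $f$ is real, then $\|e^{itf}\|_D\leq|t|\,\|f\|_D$. By Fourier inversion, $\phi(f)$ belongs to the algebra and $\|\phi(f)\|_D\leq c_\phi\|f\|_D$ for every $\phi\in C_c^\infty(\br)$.

We first construct bump functions. Fix a smooth $\phi\colon\br\to[0,1]$ which equals $1$ on $[-\frac14,\frac14]$ and vanishes outside $(-\frac12,\frac12)$. Let $\rho_0(x,y)\geq R>0$. By hypothesis there is a real $f$ in the given subalgebra with $\|f\|_D\leq1$, $f(x)=0$ and $f(y)\geq3R/4$, and this $f$ is $1$-Lipschitz. Then $\phi(f/R)$ equals $1$ on the ball $B(x,R/4)$, vanishes on $B(y,R/4)$, and has seminorm at most $c/R$.

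The annulus $\{R\leq\rho_0(x,\cdot)<2R\}$ is covered by a bounded number of balls $B(y,R/4)$ centred in it. Given $r>0$, multiply the corresponding functions over all these balls and over the finitely many nonempty annuli with $R=r,2r,4r,\dots$ We obtain a function $g_x$ with
\[
0\leq g_x\leq1,\qquad g_x=1\text{ on }B(x,r/4),\qquad g_x=0\text{ where }\rho_0(x,\cdot)\geq r,\qquad\|g_x\|_D\leq c/r .
\]

Now fix a cell $C$, and put $u=u_{0,C}$ and $r=|C|/8\pi$. Cover $C$ by a bounded number of balls $B(x_i,r/4)$ with $x_i\in C$. Define
\[
\psi_i=g_{x_i}\prod_{l<i}(1-g_{x_l}),\qquad v=1+\sum_i(u(x_i)-1)\psi_i .
\]
We have $0\leq\sum_i\psi_i\leq1$, with value $1$ on $C$, while $u=1$ outside $C$. Hence $v-u=\sum_i(u(x_i)-u)\psi_i$, and $\|v-u\|_\infty\leq rL(u)\leq1/2$. The unitary $v/|v|$ is therefore homotopic to $u$, and it equals $1$ outside the $r$-neighbourhood $C^r$ of $C$. Smooth functional calculus applied to $|v|^2$ shows that its seminorm is at most $c/|C|$. Lemma~\ref{local} gives
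\[
|\chi(u_{0,C})|\leq\beta_{c/|C|}(C^r).
\]
For the cells of a fixed size, the sets $C^r$ have bounded overlap. Summing over these cells proves the first assertion.

Under the summability hypothesis, $\cn(\lambda)=O(\lambda^s)$ for each $s>d$. The function $z-z_C$ has winding number $1$ around the cells containing $C$ and $0$ around the others, so $b_C=\sum_{C'\supseteq C}\chi(u_{0,C'})$. Therefore
\[
\sum_{|C|=2^{-k}}|b_C|\leq c_s\sum_{j=0}^k3^{k-j}2^{js}=O(2^{ks}).
\]
Letting $s\to d$ completes the proof.
\end{proof}

\end{document}
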